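\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bM}{\mathbb M}
\newcommand{\bE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\gh}{\mathfrak h}
\newcommand{\sT}{\mathsf T}
\newcommand{\su}{\mathsf u}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
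\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\hfill{\sl Claude. Autonomous unpublished manuscript}

\bigskip
\noindent{\large\bf On the Classification of Causal Localization Observables for massive relativistic particles}
\bigskip

\begin{abstract}
I study the set of all Poincar\'e-covariant causal localization observables of a free massive particle of spin $s$ in four-dimensional Minkowski spacetime. These are the achronal localizations of Castrigiano or, equivalently, the covariant representations of the causal logic. One source of such observables is the Dirac current of a spinor wavefunction whose components take values in a unitary representation of the Lorentz group. I prove that every localization observable arises in this way if and only if $s\leq 1$. For $s=0$ this determines all the causal kernels introduced by Gerlach, Gromes and Petzold in 1967, a problem previously solved only in one space dimension: they are the mixtures, with unique weights, of an explicit one-parameter family. For $s=1/2$ the parity-covariant observables are the mixtures of the usual Dirac one and of an explicit two-parameter family. For every $s\geq 3/2$, observables of a different kind are constructed from a non-decomposable positive map.
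\end{abstract}

\tableofcontents

\section{Introduction}

The theory of Newton and Wigner \cite{NW}, in the form given to it by Wightman \cite{Wightman}, comes with a classification theorem: a short list of postulates leaves exactly one position observable for each massive particle. That observable violates causality, as does every notion of localization which admits positive-energy states confined to bounded regions \cite{Hegerfeldt}. The accepted remedy is to use positive-operator valued measures (POVMs) and to require that probability does not propagate faster than light. The postulates of this second theory are now available. Following De Rosa and Moretti \cite{DM} and Castrigiano \cite{CasAL}, one assigns a normalized POVM to every maximal achronal set of spacetime, coherently and covariantly. Causality is then automatic, and such an assignment is the same thing as a covariant representation of the causal logic \cite{CasAL}. What has been missing is the counterpart of Wightman's theorem. {\em Which observables satisfy these postulates?}

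The question has an older, concrete side and a structural side.

\begin{itemize}
\item[(Q1)] Consider a spinless particle of unit mass, and write $k\cdot p=\cosh r$ for two four-momenta. Gerlach, Gromes and Petzold \cite{GGP} observed that the conserved current with kernel $\frac12(k+p)^\mu F(r)$ can have a positive density for suitable form factors $F$ with $F(0)=1$, although it does not for $F=1$. Such kernels are now called {\em causal}. The basic examples are $F=\cosh^{-2\alpha}(r/2)$ with $\alpha\geq 3/2$ \cite{GGP,HW}. Castrigiano \cite{CasKG} found all causal kernels in one space dimension, and in three dimensions he proved the necessary condition $|F|\leq\cosh^{-3}(r/2)$. {\em What are all the causal kernels in three space dimensions?}

\item[(Q2)] For the electron, a causal observable is provided by the Dirac current \cite{CasDirac,CDM2}. If negative energies are allowed, the Dirac and Weyl fermions are the only irreducible causal systems with a projection-valued localization and finite spinor dimension \cite{CasDirac}. That theorem does not cover POVMs, and the scalar observables built in \cite{CDM1} from the kernels of (Q1) show no trace of a spinor. {\em Is there a common origin of the causal observables of massive particles?}
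\end{itemize}

To my knowledge, the set of these observables has not been determined for any particle.

Both questions are answered here with the help of the following construction. Let the wavefunction $\Psi$ be a Dirac spinor whose four components belong to the Hilbert space of a {\em unitary} representation of $SL(2,\bC)$. Objects of this sort are familiar from the theory of infinite-component wave equations \cite{Majorana,GY,AGN}, and they can carry any spin. The vector field $\overline\Psi\gamma^\mu\Psi$ is covariant and future-directed, for the same reason as in Dirac's theory. I say that it is {\em of Dirac type}. The results are the following.

(A) If $s\leq1$, {\em every} causal localization observable of a massive particle of spin $s$ is the flux of a current of Dirac type (Theorem \ref{MAIN} and Corollary \ref{CORMAIN}). No regularity or finite-multiplicity hypothesis is made.

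(B) For $s=0$ the causal form factors are exactly the averages of the functions
\begin{equation}\label{Flambda}
F_\lambda(r):=\frac{\cos\lambda r+2\lambda\coth(r/2)\sin\lambda r}{(1+4\lambda^2)\cosh^3(r/2)}\:,\qquad\lambda\geq0\:,
\end{equation}
with respect to a probability measure, which is unique (Theorem \ref{SCALAR}). This settles (Q1). An explicit list is also obtained for the parity-covariant observables with $s=1/2$ (Theorem \ref{ELECTRON}). It yields sharp bounds on the anomalous magnetic moment of a probability current in terms of its radius (Corollary \ref{MOMENT}).

(C) Statement (A) is false for every $s\geq3/2$ (Theorem \ref{HIGHER}). The threshold $2s+1\leq3$ is the same as in Woronowicz's theorem on the decomposability of positive maps from $2\times2$ matrices to $(2s+1)\times(2s+1)$ matrices \cite{Woronowicz}.

Section 2 fixes the notation. Section 3 translates the problem into one about currents. Section 4 develops a spectral analysis of causal currents which is valid for every spin. Results (A), (B) and (C) are proved in Sections 5, 6 and 7 respectively, and the last section describes what remains open. Two technical proofs are collected in the appendix.

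\section{Massive particles and the Lorentz group}

\subsection{Minkowski spacetime and the Hilbert space of the particle}

{\bf Minkowski spacetime} $\bM$ is the space of Hermitian matrices $x=x^0\one+\vec x\cdot\vec\sigma$, with $x\cdot x=\det x$. The signature is $+,-,-,-$, and $n\geq0$ as a matrix means that $n$ is zero or causal and future-directed. The group $G:=SL(2,\bC)$ acts by $g.x:=gxg^\dagger$. I set $\hbar$, the speed of light and the mass equal to $1$. The {\bf mass shell} consists of the vectors $p_g:=gg^\dagger$, and the Haar measure $dg$ is normalized so that its image is $d^3p/p^0$. The standard basis of $\bC^2$ is $e_1,e_2$.

Let $\tau$ be the representation of $SU(2)$ of spin $s$ in $V:=\bC^{2s+1}$. Components of vectors are labelled by the eigenvalues $m=-s,\dots,s$ of $S_3$, and the ladder operators $S_\pm$ are real matrices. I denote by $\Theta$ the usual antiunitary operator on $V$ which commutes with $\tau$; it reverses the spin. The Hilbert space of the particle and the representation of the covering of the proper orthochronous Poincar\'e group are
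\begin{gather*}
\cH:=\{\psi\in L^2(G;V)\:|\:\psi(gw)=\tau(w)^{-1}\psi(g)\ \ \forall w\in SU(2)\}\:,\\
(U_{(x,\gamma)}\psi)(g):=e^{ix\cdot p_g}\psi(\gamma^{-1}g)\:.
\end{gather*}
I write $U_x:=U_{(x,\one)}$ and $L_\gamma:=U_{(0,\gamma)}$. The smooth compactly supported elements of $\cH$ form the dense invariant subspace $\cD$.

\subsection{Casimir operators and unitary representations}\label{SECREP}

Put $E:=e_1e_2^\dagger$, $E':=e_2e_1^\dagger$, $H:=\mathrm{diag}(1,-1)$ and $d_t:=\mathrm{diag}(t,t^{-1})$. In a representation $W$ of $G$, a traceless matrix $X$ has the two generators $X^+:=\partial_zW(e^{zX})|_{z=0}$ and $X^-:=\partial_{\bar z}W(e^{zX})|_{z=0}$. They give two commuting copies of $\mathfrak{sl}_2$, with {\bf Casimir operators}
$$\Omega_\pm:=(H^\pm-1)^2+4E^\pm E'^\pm\:.$$
Define polynomials $q_s$ in two variables by
$$q_s(a^2,v):=\prod_{j=-s}^{s}\left(v-(a-2j)^2\right)\:,\qquad\mbox{so that}\quad q_{1/2}(u,v)=(u-v)^2-2(u+v)+1\:.$$
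If $\Omega$ is the Casimir operator of an $\mathfrak{sl}_2$-module and $\Omega_{tot}$ that of its tensor product with $\bC^2$, then
\begin{equation}\label{CG}
q_{1/2}(\Omega_{tot},\Omega)=0\:.
\end{equation}
Indeed, with $Y:=H\otimes H+2E\otimes E'+2E'\otimes E+1$, one has $\Omega_{tot}=\Omega+2Y+1$ and $Y^2=\Omega$.

Let $P:=\{e^{zE}d_t\:|\:z\in\bC,\ t\in\bC^*\}$ be the upper triangular subgroup. I use two classical results.

\begin{itemize}
\item[(R1)] (Gelfand and Naimark \cite{GN}; see also Chapters II and XVI of \cite{Knapp}.) The nontrivial irreducible unitary representations of $G$ are the principal series $W_{j,\mu}$, with $j\in\frac12\bZ$ and $\mu\in i\bR$, and the complementary series $W_{0,\mu}$, with $0<\mu<1$. In $W_{j,\mu}$ one has $\Omega_\pm=(\mu\pm j)^2$. The restriction to $SU(2)$ is the sum of the spins $|j|,|j|+1,\dots$, each taken once. The restriction to $P$ is irreducible.

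\item[(R2)] (Mackey's theory of semidirect products; see Chapter 6 of \cite{Folland}.) A unitary representation of $P$ in which $-\one$ acts as $(-1)^{2s}$ is the direct sum of a representation which is trivial on the elements $e^{zE}$ and of copies of the irreducible representation
$$(\Pi_1(e^{zE}d_{t'})f)(t):=e^{i\re(t^2z)}f(tt')\:.$$
Here $f\in L^2(\bC^*)$ satisfies $f(-t)=(-1)^{2s}f(t)$, and the measure is $dy\,d\phi/(2\pi y)$ for $t=\sqrt y\,e^{i\phi}$.
\end{itemize}

\section{Localization observables and covariant currents}

\subsection{Achronal localization}

A set $\Delta\subset\bM$ is {\bf achronal} if no two of its points are timelike separated. The maximal achronal sets are the graphs $\Sigma_f:=\{(f(\vec x),\vec x)\}$ of the $1$-Lipschitz functions $f:\bR^3\to\bR$.

\begin{definition}\label{DEFLOC}
A {\bf causal localization observable} of the particle is a covariant achronal localization in the sense of \cite{CasAL}. That is, it is a map $\sT$ from the achronal Borel sets to the positive operators on $\cH$ such that
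\begin{itemize}
\item[(a)] its restriction to the Borel subsets of each $\Sigma_f$ is a POVM with $\sT(\Sigma_f)=I$;
\item[(b)] $U_{(x,\gamma)}\sT(\Delta)U_{(x,\gamma)}^{-1}=\sT(\gamma.\Delta+x)$ for all $x\in\bM$, $\gamma\in G$ and all $\Delta$.
\end{itemize}
\end{definition}

The name is justified by a theorem of \cite{CasAL}: $\sT(\Delta)\leq\sT(\Delta')$ whenever $\Delta'$ is the region of influence of $\Delta$ on a spacelike Cauchy surface.

\subsection{Covariant currents}

\begin{definition}
A {\bf current} is a continuous map $J:G\times G\times\bM\to\mathrm{End}(V)$, linear in the last argument, such that $J(g,h;n)^\dagger=J(h,g;n)$ and
\begin{equation}\label{COV}
J(\gamma gw,\gamma hw';\gamma.n)=\tau(w)^{-1}J(g,h;n)\tau(w')\:,\qquad\gamma\in G\:,\quad w,w'\in SU(2)\:.
\end{equation}
It is
\begin{itemize}
\item[(a)] {\bf causal} if $J(\cdot,\cdot;n)$ is a positive definite kernel for every $n\geq0$;
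\item[(b)] {\bf conserved} if $J(g,h;p_g-p_h)=0$ for all $g,h$;
\item[(c)] {\bf normalized} if $J(\one,\one;\one)=I$.
\end{itemize}
A {\bf probability current} is a current with all three properties.
\end{definition}

I extend $J$ complex-linearly to all $2\times2$ matrices $n$. For $\psi,\phi\in\cD$, put
\begin{gather*}
J(\psi,\phi;n):=\iint\langle\psi(g)|J(g,h;n)\phi(h)\rangle\,dg\,dh\:,\\
n\cdot j_\psi(x):=(2\pi)^{-3}J(U_{-x}\psi,U_{-x}\psi;n)\:.
\end{gather*}
Conditions (a) and (b) say that the smooth vector fields $j_\psi$ satisfy $j^0_\psi\geq|\vec j_\psi|$ and $\partial_\mu j^\mu_\psi=0$.

By Schur's lemma $J(\one,\one;\one)$ is a multiple of $I$, so every nonzero causal current is a positive multiple of a normalized one. If $J$ is conserved, take for $g$ a pure boost and $h=g^{-1}$ in (b), and let $g\to\one$. This shows that $J(\one,\one;n)$ depends only on $n^0$. Hence a probability current satisfies
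\begin{equation}\label{DIAG}
J(g,g;n)=(n\cdot p_g)I\:.
\end{equation}

\begin{proposition}\label{FLUX}
The flux formula
\begin{equation}\label{FLUXF}
\langle\psi|\sT(\Delta)\psi\rangle=\int_{\{\vec x\,|\,(f(\vec x),\vec x)\in\Delta\}}\left(j^0_\psi-\vec j_\psi\cdot\nabla f\right)(f(\vec x),\vec x)\,d^3x\:,\qquad\Delta\subset\Sigma_f\:,\quad\psi\in\cD\:,
\end{equation}
defines an affine bijection between probability currents and causal localization observables.
\end{proposition}
\begin{proof} The proof is given in Appendix \ref{APP}. \end{proof}

\begin{remark}
This proposition is only a preliminary to the classification. The use of the divergence theorem to obtain causal POVMs from a conserved causal current was made rigorous by Moretti \cite{Moretti}, and extended to curved and to achronal surfaces in \cite{DM,CDM1}. The existence of a current was postulated by Jancewicz \cite{Jancewicz}. I include a proof since both directions are needed for kernels that are merely continuous. \hfill$\blacksquare$
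\end{remark}

The spacetime inversion $x\mapsto-x$ is implemented by $\psi\mapsto\Theta\psi$. It acts on currents by $J^\Theta(g,h;n):=\Theta^{-1}J(g,h;n)\Theta$, and it preserves causality and normalization.

\begin{lemma}\label{PT}
A current with $J^\Theta=J$ is conserved.
\end{lemma}
\begin{proof}
The kernel $N(g,h):=J(g,h;p_g-p_h)$ is left invariant and $N(g,h)^\dagger=-N(h,g)$. By the polar decomposition it is determined by the matrices $N(\one,d_t)$ with $t>0$. These commute with $S_3$ by (\ref{COV}); let $N_m$ be the diagonal entries. A rotation by $\pi$ about the first axis exchanges $d_t$ with $d_t^{-1}$ and $m$ with $-m$. Thus $N(d_t,\one)=N(\one,d_t^{-1})$ has the entries $N_{-m}$, and $\overline{N_m}=-N_{-m}$. On the other hand, $J^\Theta=J$ gives $\overline{N_m}=N_{-m}$.
\end{proof}

\subsection{Currents of Dirac type}

The two Weyl representations and their invariant couplings to a vector are
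$$D_+(g):=g\:,\quad D_-(g):=(g^\dagger)^{-1}\:,\qquad\sigma_\pm(n):=n^0\one\mp\vec n\cdot\vec\sigma\:.$$
They satisfy $D_\pm(g)^\dagger\sigma_\pm(g.n)D_\pm(g)=\sigma_\pm(n)$, and $\sigma_\pm(n)\geq0$ if $n\geq0$.

\begin{definition}\label{DEFDIRAC}
Let $W$ be a unitary representation of $G$ in $\cK$, and let $u:V\to\bC^2\otimes\cK$ intertwine the actions of $SU(2)$. The causal current
\begin{equation}\label{WEYL}
J(g,h;n):=u(g)^\dagger(\sigma_\pm(n)\otimes I)u(h)\:,\qquad u(g):=(D_\pm(g)\otimes W(g))u\:,
\end{equation}
is a {\bf Weyl current} of chirality $\pm$. It is {\bf elementary} if $W$ is irreducible. A current is {\bf of Dirac type} if it is the sum of two Weyl currents of opposite chirality. A causal localization observable is of Dirac type if its probability current is.
\end{definition}

For a current of Dirac type, the two maps $u$ combine into one map with values in $\bC^4\otimes\cK$, where $\cK$ is the sum of the two representation spaces. Then
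$$j^\mu_\psi=\overline\Psi\gamma^\mu\Psi\:,\qquad\Psi(x):=(2\pi)^{-3/2}\int e^{-ix\cdot p_g}u(g)\psi(g)\,dg\:.$$

\begin{lemma}\label{CP}
A current which is a pointwise integral, with respect to a positive measure, of Weyl currents of one chirality is a Weyl current of that chirality.
\end{lemma}
\begin{proof}
I claim that $J$ is a Weyl current of chirality $-$ if and only if
$$\sum_{i,l}\langle v_i|J(g_i,g_l;\zeta_i\zeta_l^\dagger)v_l\rangle\geq0$$
for all finite families $g_i\in G$, $\zeta_i\in\bC^2$, $v_i\in V$. This condition is preserved by integration. It is necessary, because for (\ref{WEYL}) the sum equals $\|\sum_l(\zeta_l^\dagger\otimes I)u(g_l)v_l\|^2$. If it holds, there is a Hilbert space $\cK$ spanned by vectors $[g,\zeta,v]$, antilinear in $\zeta$ and linear in $v$, whose inner products are the terms of the sum. By (\ref{COV}), $W(\gamma)[g,\zeta,v]:=[\gamma g,\gamma\zeta,v]$ is a continuous unitary representation and $[gw,\zeta,v]=[g,\zeta,\tau(w)v]$. Then $uv:=\sum_ie_i\otimes[\one,e_i,v]$ gives (\ref{WEYL}). The other chirality reduces to this one through the space reflection $g\mapsto(g^\dagger)^{-1}$, $n\mapsto\sigma_+(n)$.
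\end{proof}

\section{Spectral analysis of a causal current}

In this section the spin is arbitrary and conservation is not assumed.

\subsection{The heuristic idea}

An invariant positive definite kernel is analyzed by diagonalizing the Casimir operators. For a current this fails, because no component is invariant and the Casimir operators are not normal for the inner product it defines. However, a vector connects representations whose values of $\sqrt{\Omega_\pm}$ differ by one. It should therefore anticommute with $\cos(\pi\sqrt{\Omega_\pm})$, which is an entire function of $\Omega_\pm$. I show below that this operator, or $i$ times it, is symmetric for the inner product defined by a lightlike component of the current. Its eigenspaces have finite dimension, and for $s\leq1$ the dimension is at most three.

\subsection{Reduction to the half-line}

Fix the lightlike vector $n_0:=e_1e_1^\dagger$. If $b=e^{zE}d_t\in P$, then $b.n_0=|t|^2n_0$. To a current I associate the function $\Phi_J(b):=|t|J(\one,b;n_0)$ on $P$. By (\ref{COV}),
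\begin{equation}\label{PHI}
J(\gamma bw,\gamma b'w';\gamma.n_0)=|tt'|^{-1}\tau(w)^{-1}\Phi_J(b^{-1}b')\tau(w')\:.
\end{equation}
We have $G=P\,SU(2)$, and four vectors $\gamma.n_0$ span $\bM$. So $\Phi_J$ determines $J$ linearly, and $J$ is bounded on every compact set by a constant times $\sup\|\Phi_J\|$.

An element of $\cD$ is the same thing as a function $\psi(z,y):=\psi(e^{zE}d_{\sqrt y})$ in $C_c^\infty(\bC\times\bR_+;V)$, and $d^3p/p^0=y^{-3}d^2z\,dy$. Let $\theta:=y\partial_y$. The Casimir operators of $L$ can be computed with the generators of right translations. On $\cD$ these satisfy $H^+-H^-=-2S_3$ and $E'^\pm=E^\mp\mp S_\mp$. In the coordinates $z,y$ one has $H^++H^-=2\theta$, $E^+=y\partial_z$ and $E^-=y\partial_{\bar z}$. Hence
\begin{align*}
\Omega_+&=(\theta-1-S_3)^2+4y^2\partial_z\partial_{\bar z}-4yS_-\partial_z\:,\\
\Omega_-&=(\theta-1+S_3)^2+4y^2\partial_z\partial_{\bar z}+4yS_+\partial_{\bar z}\:.
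\end{align*}
The map $(\cF\psi)(y):=y^{-5/2}\int e^{i\re z}\psi(z,y)\,d^2z$ sends $\cD$ onto $C_c^\infty(\bR_+;V)$, and $\cF\Omega_\pm=\omega_\pm\cF$ for the commuting operators
$$\omega_\pm:=(\theta+\tfrac32\mp S_3)^2-y^2\pm2iyS_\mp\:.$$
Let $\gh:=L^2(\bR_+,dy/y;V)$, with the {\em bilinear} pairing $(\ell,f):=\sum_m\int\ell_mf_m\,dy/y$. The transposed operators are
\begin{equation}\label{APM}
A_\pm:=(\theta-\tfrac32\pm S_3)^2-y^2\pm2iyS_\pm\:.
\end{equation}
Finally, $\cE$ is the space of the $f$ with $y^i\theta^lf\in\gh$ for all $i,l\geq0$. Cutting off in $\log y$ shows that $C_c^\infty$ is dense in $\cE$ for the corresponding seminorms.

\begin{proposition}\label{OPS} The following hold.
\begin{itemize}
\item[(1)] $q_s(\omega_+,\omega_-)=0$ and $q_s(A_+,A_-)=0$.
\item[(2)] The four operators $\omega_\pm,A_\pm$ have the same maximal domain in $\gh$, with equivalent graph norms. For each of them, $\cE$ is the intersection of the domains of all powers.
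\item[(3)] There is $c_0>0$ such that $\|(a^2-\omega_+)^{-1}\|\leq2/(|a|\re a)$ if $\re a\geq c_0$. In particular $\omega_+$ generates a holomorphic semigroup.
\end{itemize}
\end{proposition}
\begin{proof} The proof is given in Appendix \ref{APP}. \end{proof}

Let $\cP:=\{a^2\:|\:|\re a|\leq c_0+1\}$. By (3), the Cauchy integral along $\partial\cP$ defines a bounded operator $h(\omega_+)$, with range in $\cE$, for every $h$ holomorphic near $\cP$ and rapidly decreasing in $\cP$. This calculus is multiplicative, and it is compatible with polynomials and with the semigroup.

For $\ell,\ell'\in\gh$, I denote by $\bar\ell\otimes\ell'$ the form $(f,f')\mapsto\overline{(\ell,f)}(\ell',f')$. A {\bf positive trace-class form} is a sum $R=\sum_i\bar\ell_i\otimes\ell_i$ with $\tr R:=\sum_i\|\ell_i\|^2<\infty$. The linear maps $\iota$ from $V$ to the space of $\Pi_1$ such that $\Pi_1(d_t)\iota=\iota\tau(d_t)$ for $|t|=1$ are exactly
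$$(\iota_\ell v)(\sqrt y\,e^{i\phi}):=\sum_m\ell_m(y)e^{2im\phi}v_m\:,\qquad\ell\in\gh\:.$$
The function $\Phi[R](b):=\sum_i\iota_{\ell_i}^\dagger\Pi_1(b)\iota_{\ell_i}$ depends linearly on $R$ and is bounded by $\tr R$. Writing $q_{1/2}(u,v)=\sum c_{il}u^iv^l$, define a form on $\cE$ by
$$(ZR)(f,f'):=\sum c_{il}\,R(\omega_-^if,\omega_+^lf')\:.$$

\begin{lemma}\label{RED}
If $J$ is a causal current, then $\Phi_J=\Phi_0+\Phi[R]$. Here $\Phi_0$ is a continuous positive definite function such that $\Phi_0(e^{zE}d_t)$ does not depend on $z$, and $R$ is a positive trace-class form with $ZR=0$.
\end{lemma}
\begin{proof}
By (\ref{PHI}), $\Phi_J$ is positive definite on $P$. So $\Phi_J(b)=\iota^\dagger\Pi(b)\iota$ for a unitary representation $\Pi$ in which $\iota V$ is cyclic. For $|t|=1$ we have $\Phi_J(bd_t)=\Phi_J(b)\tau(d_t)$, whence $\Pi(d_t)\iota=\iota\tau(d_t)$. Now (R2) gives the decomposition, with $R=\sum\bar\ell_i\otimes\ell_i$ if the $\iota_{\ell_i}$ are the components of $\iota$ in the copies of $\Pi_1$.

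For $\psi\in\cD$ put
$$[\psi]:=\int y^{-1/2}\,\Pi(e^{zE}d_{\sqrt y})\,\iota\,\psi(z,y)\,\frac{d^2z\,dy}{y^3}\:.$$
Then $J(\psi,\phi;n_0)=\langle[\psi]|[\phi]\rangle$ and $\Pi(b)[\psi]=|t|\,[L_b\psi]$. The component of $[\psi]$ in the $i$-th copy of $\Pi_1$ is a continuous function with value $(\ell_i,\cF\psi)$ at $t=1$. Hence it is
\begin{equation}\label{COMP}
t\mapsto|t|\,(\ell_i,\cF L_{d_t}\psi)\:.
\end{equation}
Differentiating (\ref{COV}) gives $J(X^-\psi,\phi;n)+J(\psi,X^+\phi;n)+J(\psi,\phi;Xn)=0$ for real $X$. Under left multiplication the matrices $n$ form two copies of $\bC^2$. So (\ref{CG}) yields
$$\sum c_{il}\,J(\Omega_-^i\psi,\Omega_+^l\phi;n_0)=0\:.$$
Replace $\phi$ by $L_{e^{zE}}\phi$. The contribution of $\Phi_0$ does not depend on $z$. By (\ref{COMP}), the rest is
$$\int_{\bC^*}e^{i\re(t^2z)}\,|t|^2\,(ZR)(\cF L_{d_t}\psi,\cF L_{d_t}\phi)\:.$$
This is the Fourier transform of a function of $t^2$ which is integrable and continuous on $\bC^*$. The transform is constant, so the function vanishes. Its value at $t=1$ gives $ZR=0$ on $C_c^\infty$, and then on $\cE$ by density.
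\end{proof}

\subsection{A symmetric function of the Casimir operators}

The next lemma is the central step. Once the symmetric operator has been found, its proof follows the usual method of expansion of positive definite kernels in generalized eigenfunctions \cite{Berezanskii}.

\begin{lemma}\label{SPEC}
Let $R$ be a positive trace-class form with $ZR=0$. Then $R=\int R_\xi\,d\rho(\xi)$, where $\rho$ is a finite positive measure on $\bR$ if $2s$ is odd, and on $i\bR$ if $2s$ is even. Each $R_\xi$ has trace one and is a sum of forms $\bar\ell\otimes\ell$ with $\ell$ in a finite-dimensional space $\cN_\xi\subset\cE$. This space is invariant under $A_\pm$, and on it
\begin{equation}\label{COS}
\cos(\pi\sqrt{A_+})=\xi\:,\qquad\cos(\pi\sqrt{A_-})=(-1)^{2s}\xi\:.
\end{equation}
\end{lemma}
\begin{proof}
Let $C(u):=\cos(\pi\sqrt u)$, an entire function of order $1/2$. The polynomial $q_s$ has no repeated factor, and $C(u)-(-1)^{2s}C(v)$ vanishes on its zero set. Therefore
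\begin{equation}\label{DIV}
C(u)-(-1)^{2s}C(v)=q_s(u,v)Q_s(u,v)
\end{equation}
with $Q_s$ entire. Since $q_s$ is monic in $v$, its modulus is at least $1$ on some circle of bounded radius around any given $v$. By the maximum principle, $Q_s$ has order at most $1/2$.

{\em (Symmetry.)} Take $f,f'$ in the dense subspace $e^{\omega_+}\gh\subset\cE$. The semigroup is holomorphic, so $\|\omega_+^nf\|\leq M^{n+1}n!$ for some $M$, and likewise for $f'$. By Proposition \ref{OPS}(2) and commutativity, a bound of the same form holds for all monomials of degree $n$ in $\omega_+,\omega_-$. Consider the linear functional on polynomials in three variables given by
$$u^iv^lw^k\mapsto R(\omega_+^i\omega_-^lf,\omega_+^kf')\:.$$
It extends by absolute convergence to entire functions of order less than $1$. It annihilates the multiples of $q_s(u,v)$ by Proposition \ref{OPS}(1), and those of $q_{1/2}(v,w)$ because $ZR=0$. By (\ref{DIV}) it annihilates
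$$C(u)+(-1)^{2s}C(w)=\left(C(u)-(-1)^{2s}C(v)\right)+(-1)^{2s}\left(C(v)+C(w)\right)\:.$$
In other words, with $C(\omega_+)$ defined by its power series,
$$R(C(\omega_+)f,f')=-(-1)^{2s}R(f,C(\omega_+)f')\:.$$

{\em (Disintegration.)} Regard $R$ as a positive operator, and let $\cK$ be the closure of its range. The last identity shows that $\hat C\,R^{1/2}f:=R^{1/2}C(\omega_+)f$ is well defined on a dense subspace of $\cK$. It also shows that $\hat C$ is symmetric if $2s$ is odd, and skew-symmetric if $2s$ is even. The operator $\hat C\oplus(-\hat C)$ has equal deficiency indices. Let $\mathsf P$ be the spectral measure of one of its selfadjoint, respectively skew-adjoint, extensions. Then
$$\Delta\mapsto\langle R^{1/2}f\oplus0\,|\,\mathsf P(\Delta)(R^{1/2}f'\oplus0)\rangle$$
is a measure with values in the positive trace-class forms, and its total mass is $R$. Let $\rho$ be its trace and $R_\xi$ its density with respect to $\rho$. The operator $B_\xi:=(C(\omega_+)-\xi)e^{\omega_+}$ is bounded. The spectral theorem and the separability of $\gh$ give $R_\xi(f,B_\xi f')=0$ for almost every $\xi$ and all $f,f'\in\gh$. So $R_\xi$ is a sum of forms $\bar\ell\otimes\ell$ where $\ell$ annihilates the range of $B_\xi$.

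{\em (The eigenspaces.)} The function $C-\xi$ tends to infinity at infinity in $\cP$, so it has finitely many zeros there. Let $r_\xi$ be the monic polynomial with these zeros, counted with multiplicity. The function $h(u):=e^ur_\xi(u)/(C(u)-\xi)$ is admissible in the calculus, and $B_\xi h(\omega_+)=r_\xi(\omega_+)e^{2\omega_+}$. Hence $(\ell,e^{t\omega_+}r_\xi(\omega_+)f)=0$ for $t\geq2$ and $f$ in the domain of $r_\xi(\omega_+)$. By analyticity this holds for all $t>0$, and by continuity for $t=0$. Thus $\ell\in\cN_\xi:=\ker r_\xi(A_+)$.

This space consists of solutions of a linear ordinary differential equation, so it has finite dimension. It lies in $\cE$ by Proposition \ref{OPS}(2), and is therefore invariant under $A_\pm$. The first identity in (\ref{COS}) holds because $r_\xi$ divides $C-\xi$. The second follows from (\ref{DIV}) and Proposition \ref{OPS}(1).
\end{proof}

\subsection{The square-integrable eigenfunctions}

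The joint eigenfunctions of $A_\pm$ are Whittaker functions of $SL(2,\bC)$; compare Section 6 of \cite{JL}. What I need about them is elementary. As usual $K_a$ and $I_a$ are the modified Bessel functions.

\begin{lemma}\label{EIG}
Let $0\neq\ell\in\gh$ be a joint eigenfunction of $A_\pm$, with $A_+\ell=a_+^2\ell$.
\begin{itemize}
\item[(1)] There are $j\in\{-s,\dots,s\}$ and $\nu\in\bC$ such that $a_+=\nu+j$ and $A_-\ell=a_-^2\ell$ with $a_-:=\nu-j$.
\item[(2)] The eigenvalues determine $\ell$ up to a factor, which can be fixed by $\ell_{-s}=y^{3/2+s}K_{a_+}(y)$.
\item[(3)] If $a_+\notin\bZ$, or if $s=1/2$, then $|\re\nu|<3/2$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) follows from $q_s(A_+,A_-)=0$.

(2) By (\ref{APM}), the $m$-th component of $A_-\ell=a_-^2\ell$ says, for $m<s$, that
\begin{equation}\label{REC}
\ell_{m+1}\ \mbox{is a fixed nonzero multiple of}\ y^{-1}\left((\theta-\tfrac32-m)^2-y^2-a_-^2\right)\ell_m\:.
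\end{equation}
So $\ell_{-s}$ determines $\ell$. The lowest component of the other equation is
$$\left((\theta-\tfrac32-s)^2-y^2\right)\ell_{-s}=a_+^2\ell_{-s}\:.$$
Its solutions which are square integrable at infinity are the multiples of $y^{3/2+s}K_{a_+}$.

(3) In the same way $\ell_s$ is a nonzero multiple of $y^{3/2+s}K_{a_-}$. If $s=1/2$, square integrability at $0$ gives $|\re a_\pm|<2$, which is the claim.

Let now $a:=a_+\notin\bZ$. Then $K_a$ is a nonzero multiple of $I_{-a}-I_a$. By (\ref{REC}), $\ell=\ell^++\ell^-$, where $\ell^\pm\neq0$ and $\ell_m^\pm$ is $y^{3/2\pm a-m}$ times a convergent Laurent series in $y^2$ with finitely many negative powers. These two classes of exponents are disjoint and are preserved by $A_+$ and $A_-$. So $\ell^+$ and $\ell^-$ solve the equations separately. Let $y^{3/2+\epsilon}$ be the lowest power in $\ell^\pm$, and let it occur in the component $m$. The equations give $(\epsilon+m)^2=a_+^2$ and $(\epsilon-m)^2=a_-^2$. Moreover $\epsilon+m\in\pm a_++\bZ$ and $\epsilon-m\in\pm a_-+\bZ$, where both integers are even. Since $a_+,a_-\notin\bZ$, it follows that $\epsilon+m=\pm a_+$ and $\epsilon-m=\pm a_-$, that is, $\epsilon=\pm\nu$. Both powers $y^{3/2\pm\nu}$ therefore occur in $\ell$, and square integrability forces $3/2\pm\re\nu>0$.
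\end{proof}

\section{Every causal current with $s\leq1$ is of Dirac type}

\subsection{The elementary Weyl currents}

I first identify the forms $R$ which come from Weyl currents, and then the term $\Phi_0$. For $W=W_{j,\mu}$ define
$$\cL_\pm(W):=\left\{\ell\in\cE\:\middle|\:A_\mp\ell=(\mu\mp j)^2\ell\:,\ \ q_{1/2}\left(A_\pm,(\mu\pm j)^2\right)\ell=0\right\}\:.$$

\begin{lemma}\label{ELEM}
Let $W=W_{j,\mu}$, with $|j|=1/2$ if $s\in\{0,1\}$ and $j=0$ if $s=1/2$. Then $\cL_\pm(W)$ has dimension $1$ if $s=0$, and dimension $2$ otherwise. For every $\ell\in\cL_\pm(W)$ there is an elementary Weyl current $J$ of chirality $\pm$, built on $W$, such that $\Phi_J=\Phi[\bar\ell\otimes\ell]$.
\end{lemma}
\begin{proof}
I treat chirality $+$; the other case is symmetric. We have $\sigma_+(n_0)=e_2e_2^\dagger$, and $e_2^\dagger b=t^{-1}e_2^\dagger$ for $b\in P$. So the current (\ref{WEYL}) has
$$\Phi_J(b)=\iota^\dagger\Pi(b)\iota\:,\qquad\iota:=(e_2^\dagger\otimes I)u\:,\qquad\Pi(b):=\frac{|t|}{t}W(b)\:.$$
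By (R1) and (R2), $\Pi$ can be identified with $\Pi_1$. Then $\iota=\iota_\ell$ for some $\ell\in\gh$ which depends linearly on $u$. The map $u\mapsto\ell$ is injective: if $\iota=0$, then $(e_2^\dagger w\otimes I)u=0$ for all $w\in SU(2)$, so $u=0$.

In the notation of Lemma \ref{RED}, $[\psi]=(e_2^\dagger\otimes I)\int u(g)\psi(g)\,dg$. The integral intertwines $L$ with $D_+\otimes W$. In that representation $\Omega_-=(\mu-j)^2$, and $q_{1/2}(\Omega_+,(\mu+j)^2)=0$ by (\ref{CG}). Evaluating (\ref{COMP}) at $t=1$ shows that $\ell$ satisfies the equations of $\cL_+(W)$ in the sense of distributions. By Proposition \ref{OPS}(2), $\ell\in\cL_+(W)$.

By (R1), the intertwiners $u$ form a space of dimension $1$ if $s=0$ and $2$ otherwise. It remains to see that $\cL_+(W)$ is not larger. By (\ref{REC}), its elements are determined by $\ell_{-s}$. This component is annihilated by a product of two Bessel operators, each with at most one independent square-integrable solution. So the dimension is at most $2$. If $s=0$, the equation for $A_-$ alone leaves at most one solution.
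\end{proof}

\begin{lemma}\label{FLAT}
Let $J_0$ be a current such that $\Phi_0:=\Phi_{J_0}$ is positive definite and $\Phi_0(e^{zE}d_t)$ does not depend on $z$. If $s$ is an integer, then $J_0=0$. If $s=1/2$, then $J_0$ is the sum of two Weyl currents built on the trivial one-dimensional representation.
\end{lemma}
\begin{proof}
Consider the functions $f_n(h):=J_0(\one,h;n)$ as distributions on $G$, with the action by left translations. By (\ref{PHI}), $f_{\gamma.n_0}$ is invariant under the elements $\gamma e^{zE}\gamma^{-1}$. For $\gamma=e^{\zeta E'}$, $\zeta\in\bC$, this gives
$$\left(E^+-\zeta H^+-\zeta^2E'^+\right)f_{(e_1+\zeta e_2)(e_1+\zeta e_2)^\dagger}=0\:.$$
Put $f_1:=f_{n_0}$ and $f_2:=f_{e_2e_1^\dagger}$, and drop the superscript $+$. The coefficients of $1,\zeta,\zeta^2$ give $Ef_1=0$, $Ef_2=Hf_1$ and $E'f_1=-Hf_2$. Therefore
$$Hf_1=EE'f_1=-EHf_2=-(H-2)Ef_2=-(H-2)Hf_1\:.$$
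So $H^+(H^+-1)f_1=0$, and the same holds for $H^-$. On the diagonal subgroup $H^+=-t\partial_t$ and $H^-=-\bar t\partial_{\bar t}$. Hence $f_1(d_t)$ is a combination of $1$, $t^{-1}$, $\bar t^{-1}$ and $|t|^{-2}$. Since $\Phi_0$ is bounded, there are matrices $Y_\pm$ with
$$\Phi_0(d_t)=|t|f_1(d_t)=\frac{|t|}{t}Y_++\frac{|t|}{\bar t}Y_-\:.$$
For $|t|=1$ this equals $\Phi_0(\one)\tau(d_t)$, and $\Phi_0(\one)$ is positive and diagonal by (\ref{COV}). If $s$ is an integer, only even powers of $t$ occur in $\tau(d_t)$, so $Y_\pm=0$. If $s=1/2$, we get $Y_\pm=c_\pm\sigma_\pm(n_0)$ with $c_\pm\geq0$. These are the functions $\Phi$ of the two currents (\ref{WEYL}) with trivial $W$ and $u=\sqrt{c_\pm}\,I$.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{MAIN}
Let $s\leq1$. Every causal current is the integral, with respect to a finite positive measure, of a measurable family of normalized elementary Weyl currents. If $s\in\{0,1\}$, they are built on representations $W_{\pm1/2,i\lambda}$. If $s=1/2$, they are built on representations $W_{0,\mu}$ or on the trivial one. In particular, a current is causal if and only if it is of Dirac type.
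\end{theorem}
\begin{proof}
Let $J$ be causal. By Lemmas \ref{RED} and \ref{SPEC}, $\Phi_J=\Phi_0+\Phi[R]$ with $ZR=0$ and $R=\int R_\xi\,d\rho(\xi)$.

{\em (The spaces $\cN_\xi$.)} The derivative of $\cos(\pi\sqrt u)$ vanishes only when $\sqrt u$ is a nonzero integer. By (\ref{COS}), the operators $A_\pm$ on $\cN_\xi$ have no Jordan blocks at the other eigenvalues. Lemma \ref{EIG} then leaves the following cases.

\begin{itemize}
\item[(i)] $s=0$. Write $\xi=\cos\pi c$ with $c=-\frac12+i\lambda$, $\lambda\in\bR$. We may take $a_+\in c+2\bZ$, and $|\re\nu|<3/2$ gives $a_+=a_-=c$. So $\cN_\xi\subset\cL_+(W_{1/2,i\lambda})$.

\item[(ii)] $s=1$, with $c$ as in (i). The values $j=1,0,-1$ give, respectively,
$$(a_+,a_-)=(c+2,c)\:,\quad(c,c)\:,\quad(c,c+2)\:.$$
By Lemma \ref{ELEM} the three eigenfunctions $\ell^1,\ell^2,\ell^3$ exist. The first two span $\cL_+(W_{1/2,i\lambda})$ and the last two span $\cL_-(W_{-1/2,i\lambda})$.

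\item[(iii)] $s=1/2$ and $|\xi|<1$. Write $\xi=\cos\pi c$ with $0<c<1$. The conditions $a_+\in c+2\bZ$, $a_-=a_+\mp1$ and $|a_\pm|<2$ give
$$(a_+,a_-)=(c-2,c-1)\:,\quad(c,c-1)\:,\quad(c,c+1)\:.$$
Again there are three eigenfunctions $\ell^1,\ell^2,\ell^3$. The first two span $\cL_+(W_{0,1-c})$ and the last two span $\cL_-(W_{0,c})$.

\item[(iv)] $s=1/2$ and $\xi=\pm\cosh\pi\lambda$, $\lambda\geq0$. From (\ref{COS}) and $|\re a_\pm|<2$ we get $A_\pm=-\lambda^2$ on $\cN_\xi$, also when $\lambda=0$. Since $q_{1/2}(A_+,A_-)=0$, it follows that $\cN_\xi\subset\cL_\mp(W_{0,i\lambda})$ and that $ZR_\xi=0$.
\end{itemize}

In cases (ii) and (iii), normalize the eigenfunctions as in Lemma \ref{EIG}(2) and write
$$R_\xi=\sum_{i,l=1}^3r_{il}(\xi)\,\bar\ell^i\otimes\ell^l\:.$$
The matrix $r(\xi)$ is positive semidefinite and measurable in $\xi$.

{\em (The entry $r_{31}$ vanishes.)} The operation $Z$ multiplies $\bar\ell^i\otimes\ell^l$ by $q_{1/2}(\bar a_-^2,a_+^2)$, where $a_-$ belongs to $\ell^i$ and $a_+$ to $\ell^l$. This number is zero exactly when $\bar a_-+a_+$ or $\bar a_--a_+$ equals $\pm1$.

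In case (ii) we have $\bar c+c=-1$, so the sum is $\pm1$ unless $(i,l)=(3,1)$. For that pair the sum is $3$ and the difference is $-2i\lambda$. In case (iii) the difference is $\pm1$ unless $(i,l)=(3,1)$. For that pair the difference is $3$ and the sum is $2c-1\in(-1,1)$. Thus $ZR=0$ reads
\begin{equation}\label{CORNER}
\int\delta(\xi)\,r_{31}(\xi)\,\overline{(\ell^3,f)}\,(\ell^1,f')\,d\rho(\xi)=0\:,\qquad f,f'\in\cE\:,
\end{equation}
with $\delta(\xi)\neq0$. The integral converges absolutely, and extends over the $\xi$ of case (ii) or (iii).

Let $a$ be the value of $a_+$ for $\ell^1$. It is an injective function of $\xi$, with values on a vertical line or in a bounded real interval. Since $a_+-a_-$ is a nonzero constant for $\ell^1$, the number $a$ is a fixed affine function of $a_+^2-a_-^2$. Applying that affine function of $\omega_+-\omega_-$ to $f'$ inserts a factor $a$ in (\ref{CORNER}). Applying $h(\omega_+)$ to $f'$ inserts $h(a^2)$. We can therefore insert
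$$e^{a^2+za}=e^{a^2}\cosh(za)+a\cdot e^{a^2}\frac{\sinh(za)}{a}\:,\qquad z\in\bC\:.$$
By uniqueness of the Fourier--Laplace transform, the integrand of (\ref{CORNER}) vanishes almost everywhere. Letting $f,f'$ range over a countable dense set, we obtain $r_{31}=0$ almost everywhere.

{\em (Conclusion.)} The matrix $r(\xi)$ is now tridiagonal, so its Cholesky factor is bidiagonal. Thus $R_\xi$ is a sum of at most three forms $\bar\ell\otimes\ell$, where each $\ell$ is a combination of $\ell^1,\ell^2$ or of $\ell^2,\ell^3$. In all four cases we have written $R_\xi$ as a finite sum of forms to which Lemma \ref{ELEM} applies. The terms depend measurably on $\xi$; in case (iv) use the Cholesky factorization in a fixed orthonormal basis of $\gh$.

Let $J_\xi$ be the sum of the corresponding elementary Weyl currents. Then $\Phi_{J_\xi}=\Phi[R_\xi]$ is bounded by $1$. By (\ref{PHI}), the family $J_\xi$ is measurable and locally uniformly bounded. So $J':=\int J_\xi\,d\rho(\xi)$ is a current, and $\Phi_{J-J'}=\Phi_0$. Lemma \ref{FLAT} identifies $J-J'$. Absorbing the normalization constants in the measure gives the stated representation. The last assertion follows from Lemma \ref{CP}.
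\end{proof}

\begin{corollary}\label{CORMAIN}
Let $s\leq1$.
\begin{itemize}
\item[(1)] Every causal localization observable is of Dirac type.
\item[(2)] The currents of the observables which are also covariant under spacetime inversion are exactly the currents $\frac12(J+J^\Theta)$, where $J$ is an arbitrary probability mixture of normalized elementary Weyl currents.
\end{itemize}
\end{corollary}
\begin{proof}
Combine Theorem \ref{MAIN}, Proposition \ref{FLUX} and Lemma \ref{PT}.
\end{proof}

\section{The explicit form of the observables for spin $0$ and spin $1/2$}

In this section $k:=p_g$, $p:=p_h$ and $\eta:=k\cdot p=\cosh r$ with $r\geq0$.

\subsection{All the causal kernels of the Klein-Gordon particle}

If $s=0$, covariance forces a current to be a combination of $n\cdot k$ and $n\cdot p$. It is conserved if and only if
\begin{equation}\label{KG}
J(k,p;n)=\tfrac12\,n\cdot(k+p)\,F(r)
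\end{equation}
with $F$ real and continuous. It is a probability current if and only if $F(0)=1$ and $(k^0+p^0)F(r)$ is a positive definite kernel. This is the condition studied in \cite{GGP,HW,CasKG}.

\begin{theorem}\label{SCALAR}
For a continuous $F:[0,\infty)\to\bR$ the following are equivalent.
\begin{itemize}
\item[(1)] The current (\ref{KG}) is a probability current.
\item[(2)] $F=\int F_\lambda\,d\rho(\lambda)$ for a probability measure $\rho$ on $[0,\infty)$, with $F_\lambda$ as in (\ref{Flambda}).
\item[(3)] There is a real continuous positive definite function $\chi$ on $\bR$, with $\chi(0)=1$, such that
\begin{equation}\label{CRIT}
\sinh r\,\cosh^2(r/2)\,F(r)=\int_0^r\cosh(v/2)\,\chi(v)\,dv\:.
\end{equation}
\end{itemize}
The measure $\rho$ is unique. The causal localization observables of the spinless particle are therefore in affine bijection with the probability measures on $[0,\infty)$, and the $F_\lambda$ give the extreme points.
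\end{theorem}
\begin{proof}
Realize $W_{1/2,i\lambda}$ on the functions on $\bC^2\setminus\{0\}$ with $f(t\zeta)=t\,|t|^{-3+2i\lambda}f(\zeta)$, with the $L^2$ norm of the unit sphere. The $SU(2)$-invariant vector in the tensor product with $\bC^2$ is $\zeta\mapsto\zeta\,|\zeta|^{-3+2i\lambda}$, so that $u(g)(\zeta)=\zeta\,|g^{-1}\zeta|^{-3+2i\lambda}$. For $|\zeta|=1$ the vector $e:=2\zeta\zeta^\dagger=(1,\vec e\,)$ is lightlike. Moreover $\zeta^\dagger\sigma_+(n)\zeta=n\cdot e$ and $|g^{-1}\zeta|^2=p_g\cdot e$. The normalized elementary Weyl current is thus
$$J_\lambda(k,p;n)=\int_{S^2}(n\cdot e)\,(k\cdot e)^{-3/2-i\lambda}(p\cdot e)^{-3/2+i\lambda}\,\frac{d\vec e}{4\pi}\:.$$
By case (i) in the proof of Theorem \ref{MAIN}, the normalized causal currents are exactly the averages $J=\int J_\lambda\,d\rho(\lambda)$ with respect to probability measures on $\bR$.

In the rest frame of $k$, the substitution $p\cdot e=e^v$ gives
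$$\sinh r\,J_\lambda(k,p;p)=\frac12\int_{-r}^re^{(1/2+i\lambda)v}\,dv\:.$$
With $\chi(v):=\int e^{i\lambda v}\,d\rho(\lambda)$, it follows that
$$\sinh r\,J(k,p;p)=\int_0^r\left(\cosh(v/2)\re\chi(v)+i\sinh(v/2)\im\chi(v)\right)dv\:.$$
The number $J(k,p;k)$ is the complex conjugate of $J(k,p;p)$. So $J$ is conserved if and only if $\chi$ is real, that is, $\rho$ is even. In that case $J(k,p;p)=\cosh^2(r/2)F(r)$, which is (\ref{CRIT}). With Bochner's theorem, this proves that (1) and (3) are equivalent. For $\chi(v)=\cos\lambda v$, formula (\ref{CRIT}) gives $F=F_\lambda$, so (2) and (3) are equivalent as well. Finally, $F$ determines $\chi$ by differentiation, and $\chi$ determines $\rho$.
\end{proof}

\begin{remark}
Castrigiano's bound $|F|\leq F_0=\cosh^{-3}(r/2)$ \cite{CasKG} is what (\ref{CRIT}) gives when only $|\chi|\leq1$ is used. The full criterion reduces positivity of a kernel on the three-dimensional mass shell to the sign of a single Fourier transform on the line. \hfill$\blacksquare$
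\end{remark}

\subsection{The form factors of a particle of spin $1/2$}

Let $s=1/2$, and let $\su(g):=2^{-1/2}(D_+(g),D_-(g)):V\to\bC^4$ be the usual Dirac spinor in the chiral representation. It satisfies $\slashed p_g\su(g)=\su(g)$ and $\bar\su(g)\su(g)=I$. For $k\neq p$, the value of a current has a unique expansion in the six structures obtained by placing
\begin{equation}\label{SIX}
\slashed n\:,\quad n\cdot(k+p)\:,\quad n\cdot(k-p)\:,\qquad\mbox{or their products with $\gamma_5$,}
\end{equation}
between $\bar\su(g)$ and $\su(h)$. This is seen at once in the frame $\vec k=-\vec p$. Covariance under space reflection removes the terms with $\gamma_5$, and conservation then removes $n\cdot(k-p)$. What remains is the familiar expression
\begin{equation}\label{SACHS}
J(g,h;n)=\bar\su(g)\left(G_M\,\slashed n+\frac{G_E-G_M}{1+\eta}\,n\cdot(k+p)\right)\su(h)
\end{equation}
in terms of the real {\bf Sachs form factors} $G_E(\eta),G_M(\eta)$, $\eta>1$. The usual Dirac current has $G_E=G_M=1$.

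For $\kappa>0$ let $\mu^2=1-\kappa$, and let $\varphi(\eta):=\sinh(\mu r)/(\mu\sinh r)$ be the spherical function of $W_{0,\mu}$. With primes denoting $d/d\eta$,
\begin{equation}\label{LEG}
(\eta^2-1)\varphi''+3\eta\varphi'=-\kappa\varphi\:,\qquad\varphi(1)=1\:,\quad\varphi'(1)=-\kappa/3\:.
\end{equation}
For $\vartheta\in\bR/\pi\bZ$ define
\begin{align*}
G_E^{\kappa,\vartheta}&:=\varphi+\frac{2\sin^2\vartheta}{\kappa}(\eta-1)\varphi'\:,\\
G_M^{\kappa,\vartheta}&:=\cos(2\vartheta)\,\varphi-\left(\frac{\sin2\vartheta}{\sqrt\kappa}(\eta+1)+\frac{2\sin^2\vartheta}{\kappa}\eta\right)\varphi'\:.
\end{align*}

\begin{theorem}\label{ELECTRON}
Formula (\ref{SACHS}) defines a probability current if and only if
$$G_E=c+\int G_E^{\kappa,\vartheta}\,d\rho(\kappa,\vartheta)\:,\qquad G_M=c+\int G_M^{\kappa,\vartheta}\,d\rho(\kappa,\vartheta)\:,$$
where $c\in[0,1]$ and $\rho$ is a positive measure of mass $1-c$ on $(0,\infty)\times\bR/\pi\bZ$.
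\end{theorem}
\begin{proof}
Let $\mathsf e$ be an $SU(2)$-invariant unit vector of $W=W_{0,\mu}$. Put $\mathsf e_p:=W(h)\mathsf e$, so that $\langle\mathsf e_k|\mathsf e_p\rangle=\varphi(\eta)$. With $\nabla$ the gradient along the mass shell and $\alpha,\beta\in\bC$, define
$$u(h):=\alpha\,\su(h)\otimes\mathsf e_p+\beta\,\gamma^\nu\su(h)\otimes\nabla_\nu\mathsf e_p\:.$$
At $h=\one$ the two terms involve the spins $0$ and $1$ of $W$, and their chiral components do not vanish. So each chiral component of $u$ ranges over all intertwiners of Definition \ref{DEFDIRAC} as $\alpha,\beta$ vary. The elementary Weyl currents built on $W$ are therefore the currents $\bar u(g)\slashed n(1\pm\gamma_5)u(h)$.

We have $\nabla^p_\nu\eta=k_\nu-\eta p_\nu$, and $\nabla^k_\rho\nabla^p_\nu\eta$ is the metric tensor plus $\eta k_\rho p_\nu-k_\rho k_\nu-p_\rho p_\nu$. Between $\bar\su(g)$ and $\su(h)$, the Dirac equation gives
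$$\slashed n\slashed k=2n\cdot k-\slashed n\:,\qquad\slashed p\slashed n=2n\cdot p-\slashed n\:,\qquad\slashed p\slashed n\slashed k=2n\cdot(k+p)-(2\eta+1)\slashed n\:.$$
Using also $\gamma^\nu\slashed n\gamma_\nu=-2\slashed n$, one finds $\bar u(g)\slashed n\,u(h)=\bar\su(g)M\su(h)$ with
\begin{align*}
M={}&|\alpha|^2\varphi\,\slashed n+\bar\alpha\beta\,\varphi'\left(2n\cdot k-(1+\eta)\slashed n\right)+\alpha\bar\beta\,\varphi'\left(2n\cdot p-(1+\eta)\slashed n\right)\\
&+|\beta|^2\left[\left((\eta^2-1)\varphi''+\eta\varphi'\right)\slashed n-2\left((\eta-1)\varphi''+\varphi'\right)n\cdot(k+p)\right]\:.
\end{align*}
Take $\alpha=\cos\vartheta$ and $\beta=\kappa^{-1/2}\sin\vartheta$. By (\ref{LEG}), the result is (\ref{SACHS}) with the form factors $G_E^{\kappa,\vartheta},G_M^{\kappa,\vartheta}$. This current is causal, conserved and normalized. Mixtures of probability currents are probability currents, so the condition is sufficient.

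Conversely, apply Theorem \ref{MAIN} to a probability current (\ref{SACHS}), and compare the coefficients of the first two structures in (\ref{SIX}). The trivial representation contributes the constant $c$. In an elementary current built on $W_{0,\mu}$, the same algebra reduces the term with $\gamma_5$ to the three structures containing $\gamma_5$. The two coefficients of interest are thus those of $M$. They depend linearly on the real positive semidefinite matrix
$$\begin{pmatrix}|\alpha|^2&\sqrt\kappa\re(\bar\alpha\beta)\\ \sqrt\kappa\re(\bar\alpha\beta)&\kappa|\beta|^2\end{pmatrix}\:,$$
whose trace is $1$ when the current is normalized. Diagonalizing it expresses these coefficients as a convex combination of those for two values of $\vartheta$. The currents depend continuously on the parameters, so the parameters can be selected measurably. Integration gives $\rho$.
\end{proof}

The measure $\rho$ is not unique here: the sum of the currents with angles $\vartheta$ and $\vartheta+\pi/2$ does not depend on $\vartheta$.

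\begin{corollary}\label{MOMENT}
Let (\ref{SACHS}) be a probability current, and suppose that its squared Sachs radius $\mathsf r^2:=\liminf_{\eta\downarrow1}3(1-G_E)/(\eta-1)$ is finite. Then the anomalous magnetic moment $\mathsf a:=\lim_{\eta\downarrow1}G_M-1$ exists, and
$$-\frac{\sqrt3+1}{3}\,\mathsf r^2\leq\mathsf a\leq\frac{\sqrt3-1}{3}\,\mathsf r^2\:.$$
Both constants are optimal.
\end{corollary}
\begin{proof}
The Cauchy--Schwarz inequality for $J(\cdot,\cdot;n)$, with $n$ lightlike in the plane of $k$ and $p$, gives $|G_E^{\kappa,\vartheta}|\leq1$. By Fatou's lemma and (\ref{LEG}),
$$\int(\kappa+2\sin^2\vartheta)\,d\rho\leq\mathsf r^2\:.$$
The Cauchy--Schwarz inequality for the derivatives of $\mathsf e_k$ and $\mathsf e_p$ in a direction orthogonal to that plane gives $|\varphi'|\leq\kappa/3$. By dominated convergence,
$$\mathsf a=\frac43\int(xy-y^2)\,d\rho\:,\qquad x:=\sqrt\kappa\cos\vartheta\:,\quad y:=\sin\vartheta\:.$$
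Now $x^2+2y^2\leq\kappa+2\sin^2\vartheta$, and the extreme values of $(xy-y^2)/(x^2+2y^2)$ are $(-1\pm\sqrt3)/4$. This proves the bounds. They are approached by point measures with $\kappa\to0$ and $\vartheta\to0$ at the optimal ratios $\vartheta/\sqrt\kappa$.
\end{proof}

\section{Observables which are not of Dirac type for $s\geq3/2$}

\subsection{A non-decomposable positive map}

Let $s\geq3/2$. In this subsection $v_1,\dots,v_4$ are the components of $v\in V$ with $m=-s,\dots,-s+3$, and $\zeta=(\alpha,\beta)\in\bC^2$. A linear map $\Gamma$ from $\bM$ to the Hermitian operators on $V$ is the same thing as a real polynomial $\langle v|\Gamma(\zeta\zeta^\dagger)v\rangle$ which is a Hermitian form in each of $\zeta$ and $v$. Define a linear functional $\bE$ on these polynomials by
$$\bE|\alpha v_i|^2=(1,1,4,4)_i\:,\qquad\bE|\beta v_i|^2=(1,1,1,1)_i\:,\qquad\bE(\overline{\alpha v_i}\,\beta v_{i+1})=(1,1,2)_i\:.$$
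It takes the same values on the conjugate monomials, and vanishes on all other monomials. I write $\bE(\Gamma)$ for its value on the polynomial of $\Gamma$.

The matrix of $\bE$ on the products $\alpha v_i,\beta v_i$ has nontrivial blocks only on the pairs $(\alpha v_i,\beta v_{i+1})$. Its matrix on the products $\bar\alpha v_i,\bar\beta v_i$ has nontrivial blocks only on the pairs $(\bar\beta v_i,\bar\alpha v_{i+1})$. All six blocks are positive semidefinite. So $\bE$ is nonnegative on the squared modulus of every form which is linear in $v$ and either linear or antilinear in $\zeta$. In particular,
\begin{equation}\label{PPT}
\bE(\Gamma)\geq0\qquad\mbox{if}\quad\Gamma(n)=\sum_\pm Y_\pm^\dagger(\sigma_\pm(n)\otimes I)Y_\pm\:,\quad Y_\pm:V\to\bC^2\otimes\cK\:.
\end{equation}
Positive maps which are not of this form were discovered by Woronowicz \cite{Woronowicz}, and $\bE$ is an entangled state with positive partial transpose in the sense of \cite{Horodecki}. I need an example with rotational symmetry.

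\begin{lemma}\label{MAP}
There is a map $\Gamma_0$ such that
\begin{itemize}
\item[(1)] $\Gamma_0(n)$ is strictly positive for every nonzero $n\geq0$;
\item[(2)] $\Gamma_0(d_t.n)=\tau(d_t)\Gamma_0(n)\tau(d_t)^{-1}$ for $|t|=1$, and $\tr\Gamma_0(\sigma_3)=0$;
\item[(3)] $\Gamma_0$ is not a limit of maps of the form (\ref{PPT}).
\end{itemize}
\end{lemma}
\begin{proof}
The polynomial
$$Q:=|\alpha v_1-\beta v_2|^2+|\bar\beta v_1-\bar\alpha v_2|^2+|\alpha v_3-2\beta v_4|^2+|2\bar\beta v_3-\bar\alpha v_4|^2$$
has $\bE Q=0$. Suppose $Q=0$ and $\zeta\neq0$. Then $v_2\neq0$ requires $|\alpha|=|\beta|$, and $v_3\neq0$ requires $|\alpha|=2|\beta|$. Hence $\bar v_2v_3=0$. By compactness, for large $N$ the polynomial
$$NQ+\tfrac18|\zeta|^2|v|^2-2\re(\overline{\alpha v_2}\,\beta v_3)$$
is strictly positive for $|\zeta|=|v|=1$. It is invariant under $(\zeta,v)\mapsto(d_t\zeta,\tau(d_t)v)$ for $|t|=1$, and $\bE$ takes on it the value $14/8-2<0$. The corresponding map has all the required properties, except possibly the trace condition. Composition with a boost $d_t$, $t>0$, preserves these properties. It multiplies $\tr\Gamma_0(e_1e_1^\dagger)$ by $t^2$ and $\tr\Gamma_0(e_2e_2^\dagger)$ by $t^{-2}$, so a suitable $t$ makes them equal.
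\end{proof}

\subsection{Construction of the current}

\begin{theorem}\label{HIGHER}
For every $s\geq3/2$ there is a causal localization observable which is not of Dirac type.
\end{theorem}
\begin{proof}
{\em (A stationary current in the rest frame.)} I construct a smooth compactly supported field of maps $\Gamma(X;n)=n^0\Gamma^0(X)+\vec n\cdot\vec\Gamma(X)$, $X\in\bR^3$, such that
\begin{gather*}
\Gamma(X;n)\geq0\ \mbox{ if }n\geq0\:,\qquad\nabla\cdot\vec\Gamma=0\:,\qquad\Gamma(X_0;\cdot)=\Gamma_0\ \mbox{ at }X_0:=(0,0,1)\:,\\
\Gamma(w.X;w.n)=\tau(w)\Gamma(X;n)\tau(w)^{-1}\:,\qquad w\in SU(2)\:.
\end{gather*}
By Lemma \ref{MAP}(2), the last two conditions define $\Gamma$ on the unit sphere. By Schur's lemma, the flux of $\vec\Gamma$ through the sphere is proportional to $\tr\Gamma_0(\sigma_3)=0$. Along the sphere, the two-form dual to $\vec\Gamma$ can therefore be written as $d\varsigma+d|X|\wedge\varsigma'$, with matrix-valued one-forms $\varsigma,\varsigma'$ on the sphere. Multiply $\varsigma+(|X|-1)\varsigma'$ by a radial cutoff equal to $1$ near the sphere, take the exterior derivative, and average over $SU(2)$. This gives a covariant divergence-free extension of $\vec\Gamma$ supported in a spherical shell.

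Next put $\Gamma^0(X):=\Gamma^0(X/|X|)+N'(|X|-1)^2I$ on that shell, and cut it off outside by a nonnegative radial factor. Positivity holds near the sphere by Lemma \ref{MAP}(1), and elsewhere if $N'$ is large.

{\em (Averaging over the Lorentz group.)} Let $\hat\Gamma(\vec q;n):=\int e^{i\vec q\cdot X}\Gamma(X;n)\,d^3X$, and write $g=p_g^{1/2}w_g$ with $w_g\in SU(2)$. Take $N>0$ and a real, continuous, rotation-invariant function $\chi$ of compact support on the mass shell, with $\int\chi(p_g)^2dg=1$. Define
\begin{align*}
J_*(g,h;n)&:=\chi(p_g)\chi(p_h)\,\tau(w_g)^{-1}\,\hat\Gamma\left(N(\vec p_g-\vec p_h);n\right)\tau(w_h)\:,\\
J(g,h;n)&:=\int_GJ_*(\gamma g,\gamma h;\gamma.n)\,d\gamma\:.
\end{align*}
The integrand has compact support, and $J_*(\cdot,\cdot;n)$ is positive definite for $n\geq0$. So $J$ is a causal current.

It is also conserved. The part coming from $\vec\Gamma$ is conserved because the Fourier transform of $\vec\Gamma$ is orthogonal to $\vec q$. By covariance, $\Gamma^0(X)$ is a real function of $|X|$ and $X\cdot\vec S$, so $\Theta^{-1}\Gamma^0(X)\Theta=\Gamma^0(-X)$. Hence the Fourier transform of $\Gamma^0$ commutes with $\Theta$, and the part of $J$ coming from $\Gamma^0$ is conserved by Lemma \ref{PT}.

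{\em (Failure of the Dirac form.)} For $\vec k\in\bR^3$, let $g_{\vec k}$ be the pure boost with spatial momentum $\vec k/N$. As $N\to\infty$, locally uniformly in $\vec k,\vec k'$,
$$J(g_{\vec k},g_{\vec k'};n)\to\int_G\chi(p_\gamma)^2\,\tau(w_\gamma)^{-1}\,\hat\Gamma(\vec q_\gamma;\gamma.n)\,\tau(w_\gamma)\,d\gamma\:,$$
where $\vec q_\gamma$ is the spatial part of $\gamma.(0,\vec k-\vec k')$. Now let the support of $\chi$ shrink to $\one$. By the covariance of $\Gamma$, the right-hand side tends locally uniformly to $\hat\Gamma(\vec k-\vec k';n)$.

Suppose that $J$ were of Dirac type for all $N$ and $\chi$. For $f\in C_c^\infty(\bR^3)$, the map
$$n\mapsto\iint\overline{f(\vec k)}f(\vec k')\,J(g_{\vec k},g_{\vec k'};n)\,d^3k\,d^3k'$$
would then have the form (\ref{PPT}). Its limit is $\int|\hat f(X)|^2\,\Gamma(X;\cdot)\,d^3X$, where $\hat f(X):=\int e^{-i\vec k\cdot X}f(\vec k)\,d^3k$. Letting $|\hat f|^2$ tend to the Dirac measure at $X_0$, we would obtain $\Gamma_0$ as a limit of such maps. This contradicts Lemma \ref{MAP}(3).

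So some $J$ is not of Dirac type. In particular it is nonzero, and a multiple of it is a probability current. Proposition \ref{FLUX} provides the observable.
\end{proof}

\section{Discussion}

Covariance and causality do not single out one position observable, as the postulates of Newton, Wigner and Wightman did. For spin $0$, $1/2$ and $1$ they nevertheless fix its form. The probability density in every frame is the squared norm of a Dirac spinor, and the only freedom lies in a unitary representation of the Lorentz group and in its coupling to the spin. This is so even for the Klein-Gordon particle, where the freedom reduces to one probability measure on a half-line. From spin $3/2$ on, the Dirac form no longer exhausts the possibilities.

The results have the following limits. For spin $1/2$ without parity and for spin $1$, Theorem \ref{MAIN} parametrizes all causal currents, but conservation remains as a linear side condition unless covariance under spacetime inversion is required. For $s\geq3/2$ the spectral analysis of Section 4 still applies, but I have no explicit list. By Theorem \ref{HIGHER}, such a list would have to account for non-decomposable positive maps. I do not know whether the observables of that theorem can be chosen covariant under the reflections.

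Finally, Definition \ref{DEFLOC} asks for POVMs on all achronal sets, depending on nothing but the set. Observables defined only on spacelike hyperplanes, or depending also on a rest frame of the detectors, are outside the present classification.

\appendix
\section{Proofs of two propositions}\label{APP}

\noindent{\bf Proof of Proposition \ref{FLUX}.}
{\em (From a current to an observable.)} Let $J$ be a probability current. The integrand in (\ref{FLUXF}) is nonnegative, because $(1,\nabla f)\geq0$ almost everywhere. The integral depends only on $\Delta$, since two Lipschitz functions have the same gradient almost everywhere on the set where they agree. It is covariant, being the integral of the three-form dual to $j_\psi$ over an oriented Lipschitz hypersurface. It remains to show that the flux through $\Sigma_f$ is $\|\psi\|^2$. The forms (\ref{FLUXF}) are then bounded, and define a normalized POVM on $\Sigma_f$.

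Factor the positive definite kernel as $J(g,h;\one)=v(g)^\dagger v(h)$. Then
\begin{equation}\label{DENS}
j^0_\psi(x)=\left\|(2\pi)^{-3/2}\int e^{-ix\cdot p_g}v(g)\psi(g)\,dg\right\|^2\:.
\end{equation}
By (\ref{DIAG}) and Plancherel's theorem, $\int j_\psi^0\,d^3x=\|\psi\|^2$ at all times. For fixed $c$, the contribution of $|\vec x|\geq|x^0|-c$ tends to $0$ as $|x^0|\to\infty$. This follows by non-stationary phase when $v\psi$ is replaced by a smooth compactly supported function, since the velocities are then bounded away from $1$. The general case follows by $L^2$ approximation.

As $|\vec j_\psi|\leq j^0_\psi$, the field $j_\psi$ is integrable on every slab $|x^0|\leq T$. The divergence theorem, with a spatial cutoff which is then removed, gives the flux $\|\psi\|^2$ through the graph of every bounded $1$-Lipschitz function. Apply this to $\max(-T,\min(f,T))$. The flat parts of its graph lie in $|\vec x|\geq T-|f(0)|$, so their contribution vanishes as $T\to\infty$. By monotone convergence, the flux through $\Sigma_f$ is $\|\psi\|^2$.

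{\em (From an observable to a current.)} Let $\sT$ be a causal localization observable. A translation-covariant POVM on $\bR^3$ is the compression of the canonical projection-valued measure of some $L^2(\bR^3;\cK)$ by an isometry which intertwines the translations \cite{Cattaneo}. In momentum space this isometry is a measurable field of isometries. Hence, on the hyperplanes $x^0=$ const, the measure $\langle\psi|\sT(\cdot)\psi\rangle$ has a density (\ref{DENS}), with $v$ measurable and $v(g)^\dagger v(g)=p_g^0I$. For $\psi\in\cD$ this density is smooth in $x\in\bM$. By covariance there is a smooth density $\varrho_\psi(x;n)$ for every future-directed unit normal $n$. Extend it to all future timelike $n$, homogeneously of degree one.

Linearity in $n$ follows from Cauchy's tetrahedron argument. Let $n_1,\dots,n_4$ be linearly independent future timelike vectors, and let $n:=\sum n_i$. Consider the simplex
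$$\{x'\:|\:n\cdot(x'-x)\geq0\:,\ \ n_i\cdot(x'-x)\leq\epsilon\ \ (i=1,\dots,4)\}\:.$$
In the hyperplane of its base, replace the base by the four upper faces. The result is again maximal achronal. By normalization, the probability of the base is the sum of the probabilities of the upper faces. The volumes of the five faces are proportional to the Minkowski lengths of $n,n_1,\dots,n_4$. Letting $\epsilon\to0$ gives $\varrho_\psi(x;n)=\sum\varrho_\psi(x;n_i)$. Rescaling the $n_i$, we see that $\varrho_\psi(x;\cdot)$ is locally linear on the future cone, and hence linear. Write it as $n\cdot j_\psi(x)$. The flux of $j_\psi$ out of all these simplices vanishes, so $\partial_\mu j_\psi^\mu=0$.

Polarizing $(2\pi)^3n\cdot j_\psi(0)$ gives covariant forms $J(\psi,\phi;n)$ on $\cD$, positive for $n\geq0$, with
\begin{equation}\label{L1}
J(\psi,\psi;\one)\leq\left(\int\sqrt{p_g^0}\,\|\psi(g)\|\,dg\right)^2\:.
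\end{equation}
I show that they have a continuous kernel. Let $\cK$ be the Hilbert space defined by $J(\cdot,\cdot;\one)$. Since $\pm n\leq\|n\|\one$, all forms $J(\cdot,\cdot;n)$ are bounded on $\cK$. For the same reason, and by (\ref{L1}), $L$ extends to a strongly continuous representation on $\cK$. Take a smooth approximate identity $\delta_i$ on $G$, and define $\iota_i:V\to\cD$ by
$$(\iota_iv)(g):=\int_{SU(2)}\delta_i(gw)\tau(w)v\,dw\:.$$
By (\ref{L1}) these maps are uniformly bounded into $\cK$, so a subsequence has a weak limit $\iota$. Also $\int L_g\iota_i\psi(g)\,dg\to\psi$ uniformly, with supports in a fixed compact set. Hence $\psi=\int L_g\iota\psi(g)\,dg$ in $\cK$. This remains true after averaging $\iota$ to an $SU(2)$-intertwiner. Then
$$\langle v|J(g,h;n)v'\rangle:=J(L_g\iota v,L_h\iota v';n)$$
is a causal current which represents the given forms. It is conserved since $\partial_\mu j^\mu_\psi=0$. It is normalized by Plancherel's theorem, since $\int j_\psi^0\,d^3x=\|\psi\|^2$.

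{\em (Bijectivity.)} A current is determined by its densities on spacelike hyperplanes. So it remains to show that two observables which agree on these hyperplanes are equal. Let $h$ be the minimum of finitely many affine functions with slopes less than $1$. The maximal achronal sets $\Sigma_h$ and $\Sigma_{\min(f,h)}$ differ only above $\{f<h\}$. By normalization, $\sT(\Sigma_f\cap\{x^0<h(\vec x)\})$ equals the value of $\sT$ on the part of $\Sigma_h$ above $\{f<h\}$. That part is a finite disjoint union of flat spacelike Borel sets, so the two observables agree on it. The sets $\{x^0<h(\vec x)\}$ are stable under finite intersections and generate the Borel sets of $\bM$. Hence the two POVMs on $\Sigma_f$ coincide. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Proposition \ref{OPS}.}
(1) Write $Q:=q_s(\omega_+,\omega_-)=\sum_{i\geq0}y^iQ_i(\theta)$ with matrix polynomials $Q_i$. The term $Q_0$ is diagonal, with entries $q_s((\theta+\frac32-m)^2,(\theta+\frac32+m)^2)=0$. Suppose that $Q\neq0$, and let $Q_i$ be the first nonzero term. Since $Q$ commutes with $\omega_\pm$,
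$$(\theta+i+\tfrac32\mp S_3)^2Q_i=Q_i(\theta+\tfrac32\mp S_3)^2\:.$$
A nonzero entry in the position $(m,m')$ then gives $i\mp m=\mp m'$ for both signs. So $i=0$, a contradiction. The identity for $A_\pm$ follows by transposition.

(2) and (3). Let $\gh_n$ be the space of the $f$ with $y^i\theta^lf\in\gh$ for $i+l\leq n$. In the variable $\log y$, the operator $\Lambda:=-\theta^2+y^2$ is a Schr\"odinger operator with positive potential, so it is essentially selfadjoint on $C_c^\infty$. On that space
$$\langle f|\Lambda f\rangle=\|\theta f\|^2+\|yf\|^2\:,\qquad\|\Lambda f\|^2=\|\theta^2f\|^2+2\|y\theta f\|^2+\|y^2f\|^2-4\|yf\|^2\:.$$
Hence the maximal domain of $\Lambda$ is $\gh_2$.

Each of the four operators has the form $\omega=-\Lambda+Y$ with $\|Yf\|\leq c_1\|(\Lambda+1)^{1/2}f\|$. For $\re a\geq1$ and $x\geq0$,
$$|a^2+x^2|=|a+ix|\,|a-ix|\geq\re a\,\sqrt{|a|^2+x^2}\:.$$
So $\|(a^2+\Lambda)^{-1}\|\leq1/(|a|\re a)$ and $\|Y(a^2+\Lambda)^{-1}\|\leq c_1/\re a$. The Neumann series gives the bound in (3), with $c_0:=\max(1,2c_1)$, for each of the four operators on the domain $\gh_2$. In particular, $\omega_\pm$ and $A_\pm$ on $\gh_2$ have a common resolvent point, so they are the transposes of each other. As $C_c^\infty$ is a core, $\gh_2$ is their maximal domain.

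Finally, suppose that $f\in\gh_{n+1}$ and $\omega f\in\gh_n$, with $n\geq1$. Then $\Lambda f\in\gh_n$. For $i+l\leq n$, the commutator of $\Lambda$ with $y^i\theta^l$ has degree at most $n+1$ in $y$ and $\theta$. So $y^i\theta^lf$ lies in the maximal domain of $\Lambda$, and $f\in\gh_{n+2}$. By induction, the domain of $\omega^n$ is $\gh_{2n}$, and the intersection of these domains is $\cE$. \hfill$\Box$

\end{document}
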